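\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{center}
{\Large\textbf{SHARP DIAMAGNETIC CORRECTIONS \\[.3em] TO BEREZIN BOUNDS IN MAGNETIC BOTTLES}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} We prove a Berezin inequality containing Landau's diamagnetic term for magnetic fields which need not be constant. If one component of the field is at least $B_0\ge0$ in an open set $\Omega\subset\mathbb{R}^3$, the magnetic Dirichlet eigenvalues satisfy
$$
\sum_j(\Lambda-\lambda_j)_+^{3/2}\le\frac{|\Omega|}{64\pi}\Big(\Lambda^3-B_0^2\Lambda+\frac{2}{3\sqrt3}\,B_0^3\Big).
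$$
All three coefficients are optimal, and the analogous bound for moments of order $\sigma$ holds if and only if $\sigma\ge\frac32$. No symmetry of the field is needed, nor any bound on its size or its derivatives. The result follows from a planar inequality, of which we also give a version for fields of arbitrary sign.

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$ be open and let $A$ be a smooth real vector potential on $\Omega$. We write $\mathcal{H}_\Omega(A)$ for the Friedrichs extension of $(i\nabla+A)^2$ from $C_0^\infty(\Omega)$ and $\lambda_j$ for its min-max values. Traces are understood as sums over these values. For $A=0$ and $\sigma\ge1$, the inequality of Berezin, Li and Yau \cite{Be72, LY83} states that
\begin{equation}\label{BLY}
\tr(\Lambda-\mathcal{H}_\Omega(A))_+^\sigma\le L^{\mathrm{cl}}_{\sigma,d}\,|\Omega|\,\Lambda^{\sigma+\frac d2},\qquad
L^{\mathrm{cl}}_{\sigma,d}=\frac{\Gamma(\sigma+1)}{(4\pi)^{d/2}\,\Gamma(\sigma+1+\frac d2)}\,.
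\end{equation}
Laptev and Weidl \cite{LW00} proved \eqref{BLY} for every magnetic field when $\sigma\ge\frac32$. Erd\H{o}s, Loss and Vougalter \cite{ELV00} proved it for constant fields when $\sigma\ge1$. In the plane it fails for constant fields when $\sigma<1$ \cite{FLW09}. For recent progress on the underlying Lieb--Thirring inequalities below the exponent $\frac32$ we refer to \cite{RS26, CDL26}.

The right-hand side of \eqref{BLY} does not see the field, although on physical grounds a field should lower the left-hand side. For a constant field this is well understood, because the spectral projections of the Landau Hamiltonian are explicit; see \cite{ELV00, FLW09, FO11, KW15, FLP25}. Barseghyan, Exner, Kova\v{r}\'{\i}k and Weidl \cite{BEKW16} asked how the field improves the bound in a three-dimensional bottle. They obtained estimates for $\sigma\ge\frac32$ when the component $B_3$ is constant on each cross section, and when it is radial with small flux on circular cross sections.

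We address their question in the same range of $\sigma$, assuming only a lower bound on $B_3$, and we find the optimal coefficients. The nearest result of this type in the literature known to us is due to Loss and Thaller \cite{LT97}. They showed that the heat kernel of a planar field $B\ge B_0$ is bounded by the diagonal value of the Mehler kernel for $B_0$. Passing from the heat kernel to Riesz means, however, loses even the leading constant.

Our starting point is the commutator sum rules of Harrell and Stubbe \cite{HS97}, which are known to yield semiclassical constants for second moments \cite{HH08, St10}. We add the sum rule for the commutator of the two magnetic momenta. It says that the transitions which cross a given energy have mean length at least $2B_0$, the spacing of the Landau levels. The main work is to find multipliers that turn this information into a sharp bound.

Two natural questions are not settled here. We do not prove \eqref{BLY} at $\sigma=1$ for arbitrary fields in three dimensions; we reach that case only for strong fields, in Corollary~\ref{cor}. We also do not prove that the constant field is extremal among all fields with $B_3\ge B_0$ at \emph{every} energy. For $\sigma=\frac32$ we prove it at low energies and at one energy between any two consecutive Landau levels, and elsewhere up to an error of order $B_0^3|\Omega|$.

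The paper is arranged as follows. Sec.~\ref{s:red} recalls the reduction to cross sections. In Sec.~\ref{s:2D} we state the planar inequality, show that it is sharp and compare it with earlier results. Sec.~\ref{s:3D} contains the consequences for bottles. The planar inequality is proved in Sec.~\ref{s:proofs}.

\section{Dimensional reduction}\label{s:red}

Let $\Omega\subset\mathbb{R}^3$ and $B=(B_1,B_2,B_3)=\mathrm{rot}\,A$. Consider the cross sections
$$
\omega(x_3)=\{x'\in\mathbb{R}^2:\ (x',x_3)\in\Omega\},
$$
and let $H_{\omega(x_3)}$ be the planar magnetic Dirichlet Laplacian on $\omega(x_3)$ with vector potential $(A_1,A_2)(\cdot,x_3)$. Its magnetic field is $B_3(\cdot,x_3)$. We use the following result of \cite[Sec.~3.2]{LW00}, in the form given in \cite[Sec.~2]{BEKW16}:
\begin{equation}\label{lift}
\tr(\Lambda-\mathcal{H}_\Omega(A))_+^\sigma\le L^{\mathrm{cl}}_{\sigma,1}\int_{\mathbb{R}}\tr(\Lambda-H_{\omega(x_3)})_+^{\sigma+\frac12}\dd x_3\,,\qquad\sigma\ge\tfrac32\,.
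\end{equation}
Note that $L^{\mathrm{cl}}_{3/2,1}=\frac3{16}$ and $L^{\mathrm{cl}}_{\sigma,1}L^{\mathrm{cl}}_{\sigma+1/2,2}=L^{\mathrm{cl}}_{\sigma,3}$.

If an open set is exhausted by relatively compact open subsets, their min-max values decrease to those of the set itself. In all our upper bounds we may therefore suppose that the set is bounded and that $A$ is smooth on the whole space. In particular, the gauge $A_3=0$ used for \eqref{lift} is available.

\section{Berezin inequality with a variable magnetic field}\label{s:2D}

Let $\omega\subset\mathbb{R}^2$ be open and of finite area. Let $H_\omega(A)$ be the magnetic Dirichlet Laplacian on $\omega$, with field $B=\partial_1A_2-\partial_2A_1$.

\subsection{The estimate}

For $\Lambda,b\ge0$ we put
$$
P(\Lambda,b)=\Lambda^3-b^2\Lambda+\frac{2b^3}{3\sqrt3}=\Big(\Lambda-\frac b{\sqrt3}\Big)^2\Big(\Lambda+\frac{2b}{\sqrt3}\Big),\qquad\kappa=2+\frac1{\sqrt3}\,,
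$$
and
$$
\Theta(\Lambda,b)=\begin{cases}6b\,(\Lambda-b)_+^2&\text{if }\Lambda\le\kappa b\,,\\ P(\Lambda,b)&\text{if }\Lambda\ge\kappa b\,.\end{cases}
$$
The two expressions agree at $\Lambda=\kappa b$.

\begin{theorem}\label{thm2D}
{\rm(a)} If $B\ge B_0\ge0$ in $\omega$, then for all $\Lambda\ge0$
\begin{equation}\label{main}
\tr(\Lambda-H_\omega(A))_+^2\le\frac{|\omega|}{12\pi}\,\Theta(\Lambda,B_0)\,.
\end{equation}
{\rm(b)} For an arbitrary field $B$ and any $0<B_0\le\Lambda/\kappa$,
\begin{equation}\label{mainb}
\tr(\Lambda-H_\omega(A))_+^2\le\frac{|\omega|}{12\pi}\,P(\Lambda,B_0)+\frac25\,B_0\Lambda\int_\omega(B_0-B)_+\dd x\,.
\end{equation}
\end{theorem}

By complex conjugation, $B$ may be replaced with $-B$. The topology of $\omega$ is unrestricted, so the holes of $\omega$ may carry arbitrary Aharonov--Bohm fluxes.

We shall see in \eqref{sandwich} that $\Theta\le P$. Following Aizenman and Lieb \cite{AL78}, for $\gamma>2$ we write
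$$
(\Lambda-\lambda)_+^\gamma=\tfrac12\gamma(\gamma-1)(\gamma-2)\int_0^\Lambda(\Lambda-z)^{\gamma-3}(z-\lambda)_+^2\dd z\,,\qquad\lambda\ge0\,.
$$
Part (a) then gives, for $B\ge B_0$ and every $\gamma\ge2$,
\begin{equation}\label{higher}
\tr(\Lambda-H_\omega(A))_+^\gamma\le L^{\mathrm{cl}}_{\gamma,2}\,|\omega|\,P_\gamma(\Lambda,B_0)\,,
\end{equation}
where
$$
P_\gamma(\Lambda,b)=\Lambda^{\gamma+1}-\frac{\gamma(\gamma+1)}6\,b^2\Lambda^{\gamma-1}+\frac{\gamma(\gamma^2-1)}{9\sqrt3}\,b^3\Lambda^{\gamma-2}.
$$

\subsection{Sharpness and comparison to earlier results}\label{s:sharp}

Suppose that $B\equiv b>0$ and let $\omega$ run through expanding squares. Then, see \cite{CdV86, FLW09},
\begin{equation}\label{bulk}
\frac1{|\omega|}\,\tr(\Lambda-H_\omega(A))_+^\gamma\ \longrightarrow\ \mathfrak{B}_\gamma(\Lambda,b):=\frac b{2\pi}\sum_{k\ge1}\big(\Lambda-(2k-1)b\big)_+^\gamma\,.
\end{equation}
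Write $\Lambda=(2n+\vartheta)b$ with $n$ an integer and $|\vartheta|\le1$. Summing the squares gives
$$
12\pi\,\mathfrak{B}_2(\Lambda,b)=\Lambda^3-b^2\Lambda+(\vartheta-\vartheta^3)\,b^3.
$$
The maximum of $\vartheta-\vartheta^3$ is $\frac2{3\sqrt3}$, attained at $\vartheta=\frac1{\sqrt3}$. Hence
\begin{equation}\label{sandwich}
12\pi\,\mathfrak{B}_2\le\Theta\le P\le12\pi\,\mathfrak{B}_2+\frac{4b^3}{3\sqrt3}\,.
\end{equation}
The first inequality is an equality if $\Lambda\le\kappa b$ or $\Lambda=(2n+\frac1{\sqrt3})b$ with $n\in\mathbb{N}$. At these energies \eqref{main} cannot be improved. Letting $n\to\infty$, we see that each coefficient of $P$ is optimal once the preceding ones are fixed.

\begin{remark}\label{rem}
{\rm The range $\gamma\ge2$ in \eqref{higher} is optimal as well. Let $0<\gamma<2$, $b=1$ and $\Lambda=2n-1+2\theta$ with $\theta\in(0,1]$ fixed. The Euler--Maclaurin formula gives
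$$
\mathfrak{B}_\gamma(\Lambda,1)-L^{\mathrm{cl}}_{\gamma,2}P_\gamma(\Lambda,1)\ \longrightarrow\ \frac{2^\gamma}{2\pi}\,\zeta_{\mathrm H}(-\gamma,\theta)\qquad\text{as }n\to\infty\,.
$$
The Hurwitz function $\zeta_{\mathrm H}(-\gamma,\cdot)$ has mean zero on $(0,1)$ and does not vanish identically. The limit is therefore positive for some $\theta$.}
\end{remark}

For a constant field, the bound by $|\omega|\,\mathfrak{B}_\gamma(\Lambda,b)$ holds for all $\gamma\ge1$ \cite{ELV00, FLW09}. Thus Theorem~\ref{thm2D} is of interest only for variable fields. For these, \cite{LW00} gives the first term of $P$ and no correction. The bound of \cite[Sec.~4.2]{BEKW16} concerns radial fields on a disc carrying less than half a flux quantum, and it is expressed through an auxiliary Schr\"odinger operator.

\section{Application to the three-dimensional case}\label{s:3D}

Inserting \eqref{main} and \eqref{higher} into \eqref{lift}, we obtain our main result on bottles.

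\begin{theorem}\label{thm3D}
Let $\Omega\subset\mathbb{R}^3$ be open with cross sections of finite area. Suppose that $B_3(x)\ge b(x_3)\ge0$ in $\Omega$ for a measurable function $b$. Then for all $\Lambda>0$
\begin{equation}\label{3D}
\tr(\Lambda-\mathcal{H}_\Omega(A))_+^{3/2}\le\frac1{64\pi}\int_{\mathbb{R}}|\omega(x_3)|\,\Theta\big(\Lambda,b(x_3)\big)\dd x_3\,,
\end{equation}
and for all $\sigma\ge\frac32$
\begin{equation}\label{3Dsigma}
\tr(\Lambda-\mathcal{H}_\Omega(A))_+^{\sigma}\le L^{\mathrm{cl}}_{\sigma,3}\int_{\{b<\Lambda\}}|\omega(x_3)|\,P_{\sigma+\frac12}\big(\Lambda,b(x_3)\big)\dd x_3\,.
\end{equation}
\end{theorem}

The components $B_1$ and $B_2$ are unrestricted, and $\Omega$ may have infinite volume. If we use \eqref{mainb} instead, we find that \eqref{3D} holds for every field and every measurable $b$ with $0\le b\le\Lambda/\kappa$, provided that
$$
\frac{3\Lambda}{40}\int_\Omega b(x_3)\,\big(b(x_3)-B_3(x)\big)_+\dd x
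$$
is added to its right-hand side.

For the constant field $(0,0,b)$ on expanding cubes, separation of variables and \eqref{bulk} show that the moment of order $\sigma$ per unit volume tends to $L^{\mathrm{cl}}_{\sigma,1}\mathfrak{B}_{\sigma+1/2}(\Lambda,b)$. The statements of Sec.~\ref{s:sharp} therefore carry over. The three coefficients in \eqref{3D} are optimal, and \eqref{3Dsigma} is false for every $0\le\sigma<\frac32$.

For comparison, the general bound of \cite[Sec.~5]{BEKW16} requires $B_3=b(x_3)$. At $\sigma=\frac32$ it has, in place of $\Theta$, a quantity which is at least $3\Lambda(\Lambda^2-b^2)_+\ge\Theta$.

In a strong field the correction is large enough to reach eigenvalue sums.

\begin{corollary}\label{cor}
If $B_3\ge\frac25\Lambda$ in $\Omega\subset\mathbb{R}^3$, then \eqref{BLY} holds with $\sigma=1$.
\end{corollary}

\begin{proof}
For $z>\Lambda$ we have $(\Lambda-\lambda)_+\le\frac2{3\sqrt3}(z-\Lambda)^{-1/2}(z-\lambda)_+^{3/2}$. Take $z=\frac65\Lambda$ and apply \eqref{3D} at the energy $z$ with $b=z/3$. Since $P(z,z/3)<0.904\,z^3$, we get
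$$
\tr(\Lambda-\mathcal{H}_\Omega(A))_+\le0.0067\,|\Omega|\,\Lambda^{5/2},
$$
whereas $L^{\mathrm{cl}}_{1,3}=\frac1{15\pi^2}>0.00675$.
\end{proof}

\section{The proofs}\label{s:proofs}

It remains to prove Theorem~\ref{thm2D}. For $B_0=0$, part (a) is the case $\sigma=d=2$ of \eqref{BLY}, that is,
\begin{equation}\label{LW}
R(z):=\tr(z-H_\omega(A))_+^2\le\frac{|\omega|\,z^3}{12\pi}\,.
\end{equation}
Otherwise we may rescale so that $B_0=1$. As explained in Sec.~\ref{s:red}, we take $\omega$ bounded and $A$ smooth on $\mathbb{R}^2$. Let $\phi_j$ be an orthonormal basis of eigenfunctions, and let $N(z)=\#\{j:\lambda_j\le z\}$. By \eqref{LW} we have $N(z)=\mathcal{O}(z)$.

\subsection{Sum rules}

Inner products are linear in the second argument. We put $\Pi_\ell=-i\partial_\ell-A_\ell$ and
$$
p^\ell_{jk}=(\phi_j,\Pi_\ell\phi_k)\,,\qquad\mu_{jk}=|p^1_{jk}|^2+|p^2_{jk}|^2.
$$
On the set $\{(s,t):0<s<t\}$ we define the positive measure $m$ which gives the mass $2\mu_{jk}/(\lambda_k-\lambda_j)$ to the point $(\lambda_j,\lambda_k)$, for each pair $j,k$ with $\lambda_j<\lambda_k$. We also need the symmetric polynomial
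$$
q_z(s,t)=6z^2-3z(s+t)+2st\,,\qquad\text{for which}\quad q_z(s,3s)=6(z-s)^2.
$$

\begin{lemma}\label{sumrules}
For every $z>0$ we have $\int_{s\le z}(1+t)\dd m<\infty$, and
\begin{gather}
\int_{s\le z<t}\dd m=N(z)\,,\qquad\int_{s\le z<t}q_z\dd m=6R(z)\,,\label{sr1}\\
\int_{s\le z<t}(t-s)\dd m\ge2\sum_{\lambda_j\le z}(\phi_j,B\phi_j)\,.\label{sr2}
\end{gather}
For every function $U$ with bounded support,
\begin{equation}\label{sr3}
\int U(t)\,(3t-s)\dd m=\int U(s)\,(3s-t)\dd m\,.
\end{equation}
Moreover, $\lambda_j\ge(\phi_j,B\phi_j)$ for all $j$.
\end{lemma}

\begin{proof}
Multiplication by $x_\ell$ preserves $H^1_0(\omega)$. Testing the equations for $\phi_j$ and $\phi_k$ with $x_\ell\phi_k$ and $x_\ell\phi_j$, respectively, we find
$$
(\lambda_j-\lambda_k)(\phi_j,x_\ell\phi_k)=-2i\,p^\ell_{jk}\,.
$$
In particular, $\mu_{jk}=0$ if $\lambda_j=\lambda_k$. Put $\nu_{jk}=0$ in this case and $\nu_{jk}=2\mu_{jk}/(\lambda_k-\lambda_j)$ otherwise, so that $\nu$ is antisymmetric. We apply Parseval's formula to the identities
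$$
(\Pi_\ell\phi_j,x_\ell\phi_j)-(x_\ell\phi_j,\Pi_\ell\phi_j)=-i\,,\qquad\|\Pi_1\phi_j\|^2+\|\Pi_2\phi_j\|^2=\lambda_j\,.
$$
This gives $\sum_k\nu_{jk}=1$ and $\sum_k\mu_{jk}=\lambda_j$, and hence $\sum_k\nu_{jk}\lambda_k=3\lambda_j$. All these series converge absolutely. It follows that
$$
\sum_k\nu_{jk}\,q_z(\lambda_j,\lambda_k)=6(z-\lambda_j)^2,\qquad\sum_k\nu_{jk}\,(3\lambda_j-\lambda_k)=0\,.
$$
Sum the first of these identities, as well as $\sum_k\nu_{jk}=1$, over $\lambda_j\le z$. The terms with $\lambda_k\le z$ cancel by antisymmetry, and we obtain \eqref{sr1}. Multiplying the second identity by $U(\lambda_j)$ and summing over $j$ gives \eqref{sr3}.

Finally, $[\Pi_1,\Pi_2]=iB$ implies
$$
(\phi_j,B\phi_j)=2\,\mathrm{Im}\,(\Pi_1\phi_j,\Pi_2\phi_j)=\sum_k2\,\mathrm{Im}\,(p^1_{jk}p^2_{kj})\,.
$$
The summand is antisymmetric in $j,k$ and does not exceed $\mu_{jk}$. This proves the last claim and, after summation over $\lambda_j\le z$, also \eqref{sr2}.
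\end{proof}

The area of $\omega$ enters through the next estimate.

\begin{lemma}\label{tail}
For every $T>0$,
$$
\int_{s\le T<t}\frac{3t-s}{t^2}\dd m\le\frac{|\omega|}{2\pi}\,.
$$
\end{lemma}

\begin{proof}
Let $z>T$. A direct computation shows that
$$
\frac{3t-s}{t^2}-\frac{3s-t}{s^2}=\frac{(t-s)^3}{s^2t^2}\,,\qquad
\frac{q_z(s,t)}{z^3}-\frac{3s-t}{s^2}=\frac{(z-s)^2\big(t(z+2s)-3zs\big)}{z^3s^2}\,.
$$
The first expression is non-negative for $s<t$, and the second for $s\le z<t$. Hence \eqref{sr3}, applied with $U(t)=t^{-2}\chi_{(T,z]}(t)$, and \eqref{sr1} give
$$
\int_{s\le T<t\le z}\frac{3t-s}{t^2}\dd m\le\int_{T<s\le z<t}\frac{3s-t}{s^2}\dd m\le\frac{6R(z)}{z^3}-\int_{s\le T,\ t>z}\frac{q_z}{z^3}\dd m\,.
$$
The last integral tends to zero as $z\to\infty$, because $\int_{s\le T}t\dd m<\infty$. The claim now follows from \eqref{LW}.
\end{proof}

\subsection{The multipliers}

\begin{lemma}\label{mult}
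Let $\Lambda\ge\kappa$. Put $v=\Lambda-\frac1{\sqrt3}\ge2$ and $P=P(\Lambda,1)=v^2(v+\sqrt3)$. There are functions $U,W$ on $(0,\infty)$, vanishing on $(0,\Lambda]$, with the following properties.
\begin{itemize}
\item[\rm(i)] $U(t)=(t^2-1)^{-1}$ for $t>v+\frac32$.
\item[\rm(ii)] $W$ is non-decreasing and left-continuous, and $W(\infty)-W(t)\le80\,(t+2v)^{-3}$.
\item[\rm(iii)] For all $0<s<t$ with $t>\Lambda$,
$$
U(t)(3t-s)-U(s)(3s-t)\ge(t-s-2)\big(W(t)-W(s)\big)+\chi_{\{s\le\Lambda\}}\frac{q_\Lambda(s,t)}P\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We write $\delta=t-s-2$ and $q=q_\Lambda$, and we use square brackets for divided differences. We shall glue two pairs of functions $(U_i,W_i)$, $i=0,1$. To each pair we associate
\begin{align}
E_i(s,t)&=U_i(t)(3t-s)-\delta W_i(t)=2(t+1)U_i(t)+\delta\,(U_i-W_i)(t)\,,\label{E}\\
S_i(s,t)&=U_i(s)(3s-t)-\delta W_i(s)=2(s-1)U_i(s)-\delta\,(U_i+W_i)(s)\,.\label{S}
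\end{align}

\medskip\noindent\emph{Step 1: the outer pair.}
The function $\beta(\xi)=2\xi/(e^{2\xi}-1)=\xi\coth\xi-\xi$ is decreasing and convex, with $\beta(0)=1$. For $u>0$ put
$$
F(u)=1-2u\sum_{n\ge1}\frac1{(u+2n)^2}=-\int_0^\infty\beta'(\xi)\,e^{-u\xi}\dd\xi\,.
$$
Then $uF(u)=1-\int_0^\infty\beta''(\xi)e^{-u\xi}\dd\xi$, and therefore
\begin{equation}\label{signs}
F''>0\,,\qquad F'''<0\,,\qquad(uF)'''>0\,.
\end{equation}
The series gives $\frac{F(u)}u-\frac{F(u+2)}{u+2}=\frac4{u(u+2)^2}$, from which
\begin{equation}\label{dd}
F[u,u+2]=\frac{F(u)}u-\frac2{u(u+2)}\,,\qquad F[u,u+2,u+4]=\frac1{(u+2)^2(u+4)}\,.
\end{equation}
Newton's interpolation formula with the nodes $w$ and $w+2$ thus reads
\begin{equation}\label{newton}
\frac{F(u)}u-\frac{F(w)}w=\frac{u-w}u\left((u-w-2)\,F[w,w+2,u]-\frac2{w(w+2)}\right).
\end{equation}
With a constant $C$ to be chosen below, we define for $t>1$
$$
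U_0(t)=\frac1{t^2-1}\,,\qquad W_0(t)=C+U_0(t)-\frac{F(t-1)}{t-1}\,.
$$
Taking $u=t-1$ and $w=s-1$ in \eqref{newton}, we obtain for $1<s<t$
\begin{equation}\label{outer}
E_0-S_0=\frac{\delta^2(t-s)}{t-1}\,F[s-1,s+1,t-1]\ge0\,.
\end{equation}
Furthermore,
\begin{equation}\label{W0}
C-W_0(t)=\int_0^\infty\Big(\cosh\xi-\frac\xi{\sinh\xi}\Big)e^{-t\xi}\dd\xi\le\frac4{3(t-1)^3}\,,
\end{equation}
since the bracket lies between $0$ and $\frac23\xi^2e^\xi$. In particular, $W_0$ increases to $C$.

\medskip\noindent\emph{Step 2: the inner pair.}
For $t\ge\Lambda$ we put
$$
W_1(t)=\frac{3(t-\Lambda)^2}{(t+1)P}\,,\qquad U_1(t)=W_1(t)+\frac{3\Lambda-2t}P\,.
$$
The function $W_1$ is increasing, and substitution in \eqref{E} and \eqref{S} gives
\begin{equation}\label{inner}
E_1=\frac qP\,,\qquad S_1=\frac qP-2(t-s)W_1(s)\,.
\end{equation}

\medskip\noindent\emph{Step 3: gluing.}
Let $t_0=v+1$ and write $t=t_0+\zeta$ with $\zeta\ge0$. We introduce
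$$
r=\frac v{v+2}\in\big[\tfrac12,1\big),\qquad\varepsilon=(2-\sqrt3)\,r\,,\qquad k=k(\zeta)=P\,F[v,v+2,v+\zeta]\,.
$$
By \eqref{signs}, the function $k$ is positive and decreasing, while $(\zeta-2)k$ and $(v+\zeta)k$ are increasing. By \eqref{dd} we have $k(4)=r^2\frac{v+\sqrt3}{v+4}$. Consequently,
\begin{equation}\label{k}
k\le r\ \ (\zeta\ge0)\,,\qquad k\ge0.62\,r^2\ \ (\zeta\le4)\,,\qquad(\zeta-2)k\ge1.24\,r^2\ \ (\zeta\ge4)\,.
\end{equation}
By \eqref{E}, we have $E_0-E_1=e(t)+\delta D(t)$, where
$$
e=2(t+1)(U_0-U_1)\,,\qquad D=(U_0-W_0)-(U_1-W_1)\,.
$$
We choose $C$ so that $D(t_0)=0$. Using \eqref{newton} with $w=v$ for the second formula, we get
\begin{equation}\label{eD}
e=\frac{2\zeta^2(\sqrt3-\zeta)}{(v+\zeta)P}\,,\qquad D=\frac{\zeta\,\big((\zeta-2)k+2\zeta+2\varepsilon\big)}{(v+\zeta)P}\,.
\end{equation}
The function $(\zeta-2)k+2\zeta+2\varepsilon$ is increasing. It is negative at $\zeta=0$, because $k(0)\ge0.31\,r>\varepsilon$. It therefore has a single zero $\tau_1>0$, and $k\le r$ implies
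\begin{equation}\label{tau1}
\tau_1=\frac{2(k(\tau_1)-\varepsilon)}{2+k(\tau_1)}\le\frac{2(\sqrt3-1)\,r}{2+r}\le\min\big\{\tfrac12,\ 0.6\,r\big\}.
\end{equation}
Put $t_1=t_0+\tau_1$, and define $(U,W)=(U_1,W_1)$ on $(\Lambda,t_1]$ and $(U,W)=(U_0,W_0)$ on $(t_1,\infty)$. Then (i) holds.

On $[t_0,t_1]$ we have $e\ge0\ge D$, so that
\begin{equation}\label{order}
U_0\ge U_1\quad\text{and}\quad W_0\ge W_1\qquad\text{on }[t_0,t_1]\,,
\end{equation}
with equality at $t_0$. Hence $W$ is non-decreasing. Let $a=t_0-\Lambda=1-\frac1{\sqrt3}$. From $W_0(t_0)=W_1(t_0)$ and \eqref{W0} we find
$$
C\le\frac4{3v^3}+\frac{3a^2}{(v+2)P}\le\frac3{2v^3}\,.
$$
For $t\le t_1$ we have $t+2v\le\frac{15}4v$ and $C-W(t)\le C$. For $t>t_1$ we have $t+2v\le\frac72(t-1)$ and use \eqref{W0}. This proves (ii).

\medskip\noindent\emph{Step 4: reduction of {\rm(iii)}.}
If $t\le t_1$, then (iii) follows from \eqref{inner}. If $s>t_1$, it is \eqref{outer}. If $s\le\Lambda$ and $t>t_1$, it reads $e(t)+\delta D(t)\ge0$. Since $D(t)\ge0$, the worst value of $s$ is then $s=\Lambda$, where $S_1=q/P$. It is thus enough to show that
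$$
E_0\ge S_1\qquad\text{for}\quad s=t_0+\tau,\quad t=t_0+\zeta,\quad-a\le\tau\le\tau_1<\zeta\,.
$$
Here $\delta=\zeta-\tau-2$. We put
$$
g(\tau)=\frac{6(\tau+a)^2}{v+2+\tau}\,,\qquad c(\tau)=2-g[0,\tau]=\frac{6(v+2-a)^2}{(v+2)(v+2+\tau)}-4\,.
$$
By \eqref{inner} and \eqref{eD}, we have $(v+\zeta)P\,(E_0-S_1)=k\zeta\delta(\delta+\tau)+\Psi$, where
$$
\Psi=2\zeta^2(\sqrt3-\zeta)+2\delta\zeta(\zeta+\varepsilon)+(\zeta-\tau)(v+\zeta)\,g(\tau)\,.
$$
For fixed $\tau$, this is a quadratic polynomial in $\zeta$. Since $6a^2=4(2-\sqrt3)$, its leading coefficient is $g(\tau)-g(0)-2\tau=-\tau c(\tau)$. Its values at $\zeta=0$ and $\zeta=2+\tau$ are $-\tau v\,g(\tau)$ and $2\tau^2(\sqrt3-\tau)$. These three data determine $\Psi$, and we arrive at
\begin{equation}\label{form}
\frac{(v+\zeta)P}\zeta\,(E_0-S_1)=k\delta^2-(c-k)\,\delta\tau+h\tau^2+\frac{v\,g(\tau)}{\zeta(2+\tau)}\,\delta\tau\,,
\end{equation}
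with $h=h(\tau)=2(\sqrt3-\tau)/(2+\tau)>0$. The function $c$ is convex and decreasing. From $\frac2{v+2}=1-r$ we get
$$
c(0)=2-(1-r)\Big(6a-\frac{3a^2}{v+2}\Big),\qquad c(-a)=2-3a(1-r)\,,
$$
and hence
\begin{equation}\label{c}
2.54\,r-0.54\le c(0)\le2.4\,r-0.4\,,\qquad c(-a)\le0.74+1.27\,r\,.
\end{equation}

\medskip\noindent\emph{Step 5: the four combinations of signs.}

\smallskip\noindent
\emph{Case $\tau\ge0$, $\delta\le0$.} By \eqref{S} and \eqref{order} we have $S_1\le S_0$, and \eqref{outer} applies.

\smallskip\noindent
\emph{Case $\tau\le0$, $\delta\ge0$.} Here $\zeta\ge2+\tau\ge2-a$ and $v\,g(\tau)\le v\,g(0)=6a^2r$. By \eqref{k}, \eqref{c} and $r\ge\frac12$,
$$
\frac{v\,g(\tau)}{\zeta(2+\tau)}\le0.44\,r\le1.54\,r-0.54\le c-k\,.
$$
Since $\delta\tau\le0$, the right-hand side of \eqref{form} is non-negative.

\smallskip
In the two remaining cases $\delta\tau\ge0$, and we drop the last term in \eqref{form}. What is left is non-negative whenever
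\begin{equation}\label{disc}
c\le k+2\sqrt{kh}\,.
\end{equation}

\smallskip\noindent
\emph{Case $\tau\le0$, $\delta\le0$.} Here $\zeta\le2$ and $h\ge\sqrt3\,(1+|\tau|/2)^2$. By \eqref{k}, the right-hand side of \eqref{disc} is at least $0.62\,r^2+2.07\,r\,(1+|\tau|/2)$. This is affine in $\tau$ while $c$ is convex, so it suffices to check $\tau=0$ and $\tau=-a$. In view of \eqref{c} we need
$$
2.4\,r-0.4\le0.62\,r^2+2.07\,r\,,\qquad0.74+1.27\,r\le0.62\,r^2+2.5\,r\,.
$$
Both inequalities hold for $r\ge\frac12$.

\smallskip\noindent
\emph{Case $\tau\ge0$, $\delta\ge0$.} Here $c\le2.4\,r-0.4$, and \eqref{tau1} gives $h\ge0.98$. If $\zeta\le4$, then \eqref{disc} follows from \eqref{k} and the inequality $2.4\,r-0.4\le0.62\,r^2+1.55\,r$, which holds for all real $r$. If $\zeta\ge4$, then \eqref{k} and \eqref{tau1} give
$$
c\tau\le0.6\,r\,(2.4\,r-0.4)\le1.2\,r^2\le(\zeta-2)k=(\delta+\tau)k\,,
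$$
so the sum of the first two terms in \eqref{form} is non-negative. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm2D}}

Let $\Lambda\ge\kappa$ and $T>v+\frac32$. We integrate inequality (iii) of Lemma~\ref{mult} with respect to $m$ over $\{s\le T,\ t>\Lambda\}$. All the integrals converge absolutely by Lemma~\ref{sumrules}. Using \eqref{sr3} for $U\chi_{(0,T]}$, together with \eqref{sr1}, we obtain
\begin{equation}\label{final}
\frac{6R(\Lambda)}P\le\int_{s\le T<t}\frac{3t-s}{t^2-1}\dd m-\int_{s\le T}(t-s-2)\big(W(t)-W(s)\big)\dd m\,.
\end{equation}
By Lemma~\ref{tail}, the first integral is at most $\frac{T^2}{T^2-1}\cdot\frac{|\omega|}{2\pi}$.

In the second integral we write $W(t)-W(s)=\int_{[s,t)}\dd W(z)$ and integrate with respect to $m$ first. Put $d_j=(\phi_j,(1-B)_+\phi_j)$. For $z\le T$, formulae \eqref{sr1} and \eqref{sr2} give
$$
\int_{s\le z<t}(t-s-2)\dd m\ge-2\sum_{\lambda_j\le z}d_j\,.
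$$
For $z>T$ the integration is over $\{s\le T,\ t>z\}$, and the integral is at least $-2N(T)$. By (ii), $N(T)\big(W(\infty)-W(T)\big)\to0$ as $T\to\infty$. Passing to this limit in \eqref{final}, we get
$$
\frac{6R(\Lambda)}P\le\frac{|\omega|}{2\pi}+2\sum_j\big(W(\infty)-W(\lambda_j)\big)d_j\le\frac{|\omega|}{2\pi}+160\sum_j\frac{d_j}{(\lambda_j+2v)^3}\,.
$$
The diamagnetic inequality yields $\sum_je^{-\xi\lambda_j}|\phi_j(x)|^2\le(4\pi\xi)^{-1}$. Multiplying by $\frac12\xi^2e^{-2v\xi}$ and integrating over $\xi>0$, we find $\sum_j(\lambda_j+2v)^{-3}|\phi_j(x)|^2\le(32\pi v^2)^{-1}$. Therefore
$$
R(\Lambda)\le\frac{|\omega|\,P}{12\pi}+\frac{5(v+\sqrt3)}{6\pi}\int_\omega(1-B)_+\dd x\,.
$$
Since $v+\sqrt3\le\frac32\Lambda$ and $\frac5{4\pi}<\frac25$, this proves part (b). It also proves part (a) for $\Lambda\ge\kappa$.

Finally, let $B\ge1$ and $\Lambda<\kappa$. Then $\lambda_j\ge1$ by Lemma~\ref{sumrules}, and hence
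$$
(\Lambda-\lambda_j)_+\le\frac{(\Lambda-1)_+}{\kappa-1}\,(\kappa-\lambda_j)_+\,.
$$
We have already shown that $R(\kappa)\le\frac{|\omega|}{12\pi}P(\kappa,1)=\frac{|\omega|}{2\pi}(\kappa-1)^2$. Thus $R(\Lambda)\le\frac{|\omega|}{2\pi}(\Lambda-1)_+^2$, which completes the proof. \qed

\begin{thebibliography}{BEKW16}
\small

\bibitem[AL78]{AL78} M.~Aizenman, E.H.~Lieb: On semi-classical bounds for eigenvalues of Schr\"odinger operators, \emph{Phys. Lett. A} \textbf{66} (1978), 427--429.

\bibitem[BEKW16]{BEKW16} D.~Barseghyan, P.~Exner, H.~Kova\v{r}\'{\i}k, T.~Weidl: Semiclassical bounds in magnetic bottles, \emph{Rev. Math. Phys.} \textbf{28} (2016), 1650002; arXiv:1501.02950.

\bibitem[Be72]{Be72} F.A.~Berezin: Covariant and contravariant symbols of operators, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{36} (1972), 1134--1167.

\bibitem[CDL26]{CDL26} Sharp Lieb--Thirring inequalities via compensated dimensional lifting, preprint (2026), arXiv:2612.37724.

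\bibitem[CdV86]{CdV86} Y.~Colin de Verdi\`ere: L'asymptotique de Weyl pour les bouteilles magn\'etiques, \emph{Commun. Math. Phys.} \textbf{105} (1986), 327--335.

\bibitem[ELV00]{ELV00} L.~Erd\H{o}s, M.~Loss, V.~Vougalter: Diamagnetic behavior of sums of Dirichlet eigenvalues, \emph{Ann. Inst. Fourier} \textbf{50} (2000), 891--907.

\bibitem[FLP25]{FLP25} R.L.~Frank, S.~Larson, P.~Pfeiffer: Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian, arXiv:2502.02388.

\bibitem[FLW09]{FLW09} R.L.~Frank, M.~Loss, T.~Weidl: P\'olya's conjecture in the presence of a constant magnetic field, \emph{J. Eur. Math. Soc.} \textbf{11} (2009), 1365--1383.

\bibitem[FO11]{FO11} R.L.~Frank, R.~Olofsson: Eigenvalue bounds for Schr\"odinger operators with a homogeneous magnetic field, \emph{Lett. Math. Phys.} \textbf{97} (2011), 227--241.

\bibitem[HH08]{HH08} E.M.~Harrell, L.~Hermi: Differential inequalities for Riesz means and Weyl-type bounds for eigenvalues, \emph{J. Funct. Anal.} \textbf{254} (2008), 3173--3191.

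\bibitem[HS97]{HS97} E.M.~Harrell, J.~Stubbe: On trace identities and universal eigenvalue estimates for some partial differential operators, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 1797--1809.

\bibitem[KW15]{KW15} H.~Kova\v{r}\'{\i}k, T.~Weidl: Improved Berezin--Li--Yau inequalities with magnetic field, \emph{Proc. Roy. Soc. Edinburgh A} \textbf{145} (2015), 145--160.

\bibitem[LW00]{LW00} A.~Laptev, T.~Weidl: Sharp Lieb--Thirring inequalities in high dimensions, \emph{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem[LY83]{LY83} P.~Li, S.-T.~Yau: On the Schr\"odinger equation and the eigenvalue problem, \emph{Commun. Math. Phys.} \textbf{88} (1983), 309--318.

\bibitem[LT97]{LT97} M.~Loss, B.~Thaller: Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions, \emph{Commun. Math. Phys.} \textbf{186} (1997), 95--107.

\bibitem[RS26]{RS26} L.~Read, M.R.~Schulz: The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.

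\bibitem[St10]{St10} J.~Stubbe: Universal monotonicity of eigenvalue moments and sharp Lieb--Thirring inequalities, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 1347--1353.

\end{thebibliography}

\end{document}
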